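\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Recurrent flows of every period from smooth latent dynamics of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unstable periodic orbits (UPOs) of dissipative chaos can be computed in the latent space of an autoencoder, but the equivalence of latent and physical UPOs has so far been checked numerically, one orbit at a time. We prove such an equivalence for the Kuramoto-Sivashinsky equation and for the 2D Navier-Stokes equations on the torus at any Reynolds number. For every accuracy $\varepsilon$ we construct a smooth autonomous latent equation whose dimension does not depend on $\varepsilon$. Every physical UPO with hyperbolicity constant at most $1/\varepsilon$ has a well-conditioned latent counterpart, and every well-conditioned latent UPO near the encoded attractor comes from a physical one. Shapes and relative periods agree to within $\varepsilon$, however long the orbit. On an isolated hyperbolic set the correspondence is a bijection of all periodic orbits. It survives errors in the latent vector field of size polynomial in $\varepsilon$. No inertial manifold or spectral gap is assumed.
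\end{abstract}

\maketitle

Unstable periodic orbits organize chaotic fluid motion and give access to its statistics \cite{KUV}. Loop convergence methods \cite{LC} find them without integrating a chaotic trajectory, at the price of optimizing over entire space-time fields. Beck and Schneider \cite{BS} moved this optimization into the latent space of an autoencoder, with a vector field obtained from the governing partial differential equation (PDE) by the chain rule. Of their 211 latent UPOs of the Kuramoto-Sivashinsky equation (KSE), 195 could be re-converged in physical space, as could 63 of 69 for Kolmogorov flow. The rest were ghosts of nearby saddle-node bifurcations. They point out that a latent UPO need not be physical. Later work likewise treats the orbits of a learned model as candidates, to be refined \cite{LCA} or certified \cite{LMJ} in the full system.

Existing theory does not supply the missing equivalence. Galerkin methods and approximate inertial manifolds preserve hyperbolic invariant sets \cite{FMT,JST}, but their dimension diverges as the error tends to zero. Inertial manifolds give exact models of fixed dimension \cite{FST}. They exist for the KSE \cite{FNST} and, by recent work, for the Navier-Stokes equations on the sphere \cite{IKX}, while no valid construction has been published for the torus. Generic projections give only H\"older vector fields \cite{HK,Zelik}, or log-Lipschitz ones under further hypotheses \cite{PRS}, and these cannot be differentiated in a loop solver. The conjugacy theorems for autoencoders \cite{KS} and reservoir computers \cite{HHD,GHO} start from dynamics on a smooth finite-dimensional manifold.

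Here we obtain smoothness, a fixed dimension and a two-way correspondence of UPOs together. There are two ingredients. First, the encoder is given a fading memory, as in Kazantzis-Kravaris observers \cite{KK} and reservoir computers; see \cite{WKM} for numerical evidence in favor of recurrent encoders. We prove that this memory recovers the past with H\"older exponent close to $2/3$, with no condition on equilibria or periodic points. Second, the decoder uses that past in a minimum-energy estimate in the sense of Mortensen \cite{Mortensen}. We show that an energy inequality for this estimate can take the place of a spectral gap.

\section*{Applications to chaotic PDEs}

We write both PDEs as $\dot u=F(u)$ in a space $H$ with the $L^2$ norm, with semiflow $S_t$ and global attractor $\A$. Let $A$ be the dissipative operator, with eigenvalues $\lambda_1\le\lambda_2\le\dots$, and let $\Lambda\ge1$ be a stretching rate:
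\begin{equation}\label{stretch}
\langle F'(u)w,w\rangle\le-\tfrac12\langle Aw,w\rangle+\Lambda\|w\|^2\qquad(u\in\A).
\end{equation}

Accuracy on the attractor is not enough for equivalence. Take $\dot\theta=1$ on a circle, with $\dot w_1=-w_1$ and $\dot w_2=-3w_2$. Encode by $(\theta,p)=(\theta,(3w_1-w_2)/2)$ and decode by $(\theta,p,p)$. The reconstruction, tangent and physics losses of \cite{BS} all vanish on the attractor $w=0$. Yet the chain rule gives $\dot p=0$, so one hyperbolic periodic orbit has become a continuum. The linearized dynamics must be controlled too, and we measure it as follows.

A \emph{cycle} is a periodic sequence of points $u_j\in\A$ and times $t_j\in[1,4]$, $j\in\mathbb Z$. Its \emph{defect} is $\max_j\|S_{t_j}u_j-u_{j+1}\|$. Put $\Phi_j=DS_{t_j}(u_j)$ and $F_{j+1}=F(S_{t_j}u_j)$. The cycle is \emph{$M$-hyperbolic} if
\begin{equation}\label{hyp}
\sup_j\,(\|w_j\|+|s_j|)\le M\sup_j\|w_{j+1}-\Phi_jw_j-s_jF_{j+1}\|
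\end{equation}
for all bounded sequences $w_j\perp F_j$ and $s_j\in\R$. A UPO is $M$-hyperbolic if it carries such a cycle with zero defect. Every hyperbolic periodic orbit has a finite $M$, and one $M$ serves all the orbits of a hyperbolic set. We use the word UPO for any nonconstant periodic orbit.

Latent states are pairs $z=(h,y)\in\R^n\times\R^n$. A UPO of $\dot z=f(z)$ is \emph{$K$-conditioned} if $|\dot h|\ge1/K$ and
\begin{equation}\label{cond}
\sup_t\dist\big(x,\R f(z)\big)\le K\sup_t|\dot x-f'(z)x-\sigma f(z)|
\end{equation}
for all bounded, continuous, piecewise $C^1$ curves $x$ and bounded, piecewise continuous scalars $\sigma$. This bounds the inverse of the linearized loop equation, up to reparametrization. It involves latent quantities only.

\begin{theorem}
There is a numerical constant $C_0$ with the following property. Let $k$ be the least integer with $\lambda_1+\dots+\lambda_k\ge C_0\Lambda k$. There is a dimension $N_h=2n\le C_0k$ such that, for every sufficiently small $\varepsilon$, there exist
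\begin{itemize}
\item a continuous encoder $\chi:\A\to\R^{N_h}$ and a $C^\infty$ decoder $D:\R^{N_h}\to H$,
\item a $C^\infty$ vector field $f$ on $\R^{N_h}$,
\item a neighborhood $\Omega$ of $\chi(\A)$ of radius at least $\varepsilon^{C_0}$, and a number $K\le\varepsilon^{-C_0}$,
\item an injective map $u\mapsto z_u$ from a set $\mathcal P$ of physical UPOs to the UPOs of $f$ in $\Omega$,
\end{itemize}
with these properties.
\begin{enumerate}
\item[(i)] On $\A$, $\|D(\chi(u))-u\|\le\varepsilon$ and $\big|f(\chi(u))-\frac{d}{dt}\chi(S_tu)|_{t=0}\big|\le\varepsilon$.
\item[(ii)] Every $\varepsilon^{-1}$-hyperbolic UPO $u$, of any period, belongs to $\mathcal P$, and $z_u$ is $K$-conditioned.
\item[(iii)] Every $K$-conditioned UPO of $f$ in $\Omega$ equals $z_u$ for some $u\in\mathcal P$.
\item[(iv)] For $u\in\mathcal P$ there is a time change $\alpha$ with $|\dot\alpha-1|\le\varepsilon$ and $\|D(z_u(\alpha(t)))-u(t)\|\le\varepsilon$ for all $t$. The minimal periods satisfy $|T_{lat}/T_{phys}-1|\le\varepsilon$.
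\item[(v)] The same holds, with the same $\chi,D,\Omega,K$, for every vector field within $\varepsilon^{C_0}$ of $f$ in the $C^1$ norm.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\mathcal H\subset\A$ be a compact, locally maximal hyperbolic set without equilibria. It has a neighborhood $U$ such that, for all small $\varepsilon$, the map $u\mapsto z_u$ is a bijection from the UPOs in $\mathcal H$ onto all latent UPOs in $\Omega\cap D^{-1}(U)$. The dimension $N_h$ does not depend on $\mathcal H$.
\end{corollary}

The proofs are given in \textbf{Methods}.

\subsection{The Kuramoto-Sivashinsky equation}

Consider $u_t+uu_x+u_{xx}+u_{xxxx}=0$ on odd $L$-periodic functions, as in \cite{BS}. Here $A=\partial_x^4$, $\lambda_j=(2\pi j/L)^4$, and
\[
\langle F'(u)w,w\rangle=-\|w_{xx}\|^2+\|w_x\|^2-\tfrac12\int u_xw^2\,dx .
\]
Since $2\|w_x\|^2\le\|w_{xx}\|^2+\|w\|^2$, we may take $\Lambda=1+\sup_\A\|u_x\|_\infty$. The latent dimension is then at most a numerical multiple of $1+L\Lambda^{1/4}$.

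\subsection{Kolmogorov Flow}

Consider mean-zero, divergence-free velocity fields on $[0,2\pi)^2$ with any smooth steady force. Now $A$ is $Re^{-1}$ times the Stokes operator, and $\lambda_j$ is comparable to $j/Re$. Advection by $u$ conserves energy, so \eqref{stretch} holds with $\Lambda=1+\sup_\A\|\nabla u\|_\infty$. The latent dimension is at most a numerical multiple of
\begin{equation}
1+Re\,\Lambda .
\end{equation}
This counts the cells of the size at which viscosity balances the largest strain rate.

The force $(\sin4y,0)$ leaves a continuous translation symmetry, and the recurrent flows of \cite{BS} are periodic in the slice where the $(1,0)$ vorticity mode is real and positive. The theorem covers this setting as well. Fix $a_0>0$, use the sliced equation, and let $\A$ consist of the sliced attractor trajectories on which that mode is always at least $a_0$. Statement (iii) and the corollary then apply to orbits on which the decoded mode stays above $2a_0$. The other statements are unchanged, and $N_h$ does not depend on $a_0$.

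\section*{Discussion, Impact and Outlook}

The separation of latent dimension from discretization dimension proposed in \cite{BS} holds at every accuracy. A smaller $\varepsilon$ needs a finer encoder and decoder, but no further latent variables. Every hyperbolic UPO is captured once $\varepsilon$ is small enough. By (iii), a test carried out in the latent space establishes that an orbit is physical. By (v) and $C^1$ universal approximation \cite{Hornik}, the latent field near $\Omega$ can be a neural network. The error in (iv) does not grow with the period, in line with the observations in \cite{BS}.

A statement as robust as (v) needs some nondegeneracy condition, because an arbitrarily small change of $f$ can destroy a saddle-node orbit. In our model, a latent UPO in $\Omega$ with no physical counterpart must reveal itself by failing to be $K$-conditioned.

The result is an existence theorem, and $C_0$ is large and not optimized. It does not certify the networks with $N_h=5$ and $192$ trained in \cite{BS}, whose encoders have no memory, nor show that training finds the model. The neighborhood $\Omega$ is thin and is not claimed to be attracting. We also do not compare individual Floquet multipliers. Doing so is the natural next step towards cycle expansions evaluated in the latent space.

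\section*{Methods}

\subsection*{Physical estimates and scales}

The attractors of both PDEs are bounded in every Sobolev space, and $S_t$ is invertible on them \cite{Temam}. For $u\in\A$ write $u(t)=S_tu$, $t\in\R$, and $\Phi_u(t)=DS_t(u)$, $t\ge0$. Let $\Pi_N$ project on the first $N$ Fourier modes. We use only the following facts, for $u,v\in\A$ and $t\ge0$, with constants depending on the equation.
\begin{enumerate}
\item[(A1)] $\|u(t)-v(t)\|\le Ce^{\Lambda t}\|u-v\|$ and $\|\Phi_u(t)\|\le\min(Ce^{\Lambda t},e^{Ct})$.
\item[(A2)] $\|\Phi_u(t)-\Phi_v(t)\|\le Ce^{2\Lambda t}\|u-v\|$ and $\|v(t)-u(t)-\Phi_u(t)(v-u)\|\le Ce^{2\Lambda t}\|u-v\|^2$.
\item[(A3)] The $k$th singular value of $\Phi_u(t)$ is at most $Ce^{-C_0\Lambda t/4}$, and $\A$ has upper box dimension at most $k$.
\item[(A4)] For every $s$, the norms of $(1-\Pi_N)u$, $(1-\Pi_N)F(u)$ and $(1-\Pi_N)\Phi_u(1)$ are at most $C_sN^{-s}$. Near $\A$, the map $\Pi_NF$ and its first two derivatives are bounded by $CN^4$.
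\item[(A5)] Near $\A$ and for $t\in[\frac12,5]$, the map $(t,u)\mapsto S_tu$ has bounded first and second derivatives, and $DS_t$ is compact.
\end{enumerate}

(A1) follows from \eqref{stretch}, since $F'$ is affine. For $t\le1$, (A2) is the usual energy estimate for a quadratic nonlinearity. Summing over unit time steps with (A1) extends it to all $t$. (A4) and (A5) are standard parabolic regularity \cite{Temam,Henry}. By \eqref{stretch} and the trace formula \cite{Temam}, the product of the first $j$ singular values is at most $e^{tq_j}$, where $q_j=j\Lambda-\frac12\sum_{i\le j}\lambda_i$. This gives the first part of (A3). The second is the theorem that a concave trace bound with $q_k<0$ implies box dimension at most $k$ \cite{CI}.

The sliced semiflow is $S_t$ followed by translation back to the slice. On smooth bounded sets where the slicing mode is bounded below, this translation map is Lipschitz with bounded derivative. Thus the bounds with rate $\Lambda$ in (A1), and (A3), change only by constant factors. The sliced equation has one extra term, a smooth scalar functional times $\partial_xu$. The same energy and regularity estimates apply to it and give the remaining assertions.

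Let $\nu$ be a small numerical constant, and put
\[
C_0=4/\nu^2,\qquad n=\lceil9k/\nu\rceil,\qquad\Gamma=\Lambda/\nu,\qquad\kappa=1/\varepsilon,\qquad r=\varepsilon^{1/\nu},\qquad\delta=r^{0.9}.
\]
Define the times $\tau$ and $R$ by $e^{\Gamma\tau}=\kappa$ and $e^{-\Gamma R}=r^2$. Then $e^{\Lambda R}=\kappa^2$, and the $k$th singular value of $\Phi_u(\tau)$ is at most $Cr$.

\textbf{Convention}: We write $X\preceq Y$, or $X=O(Y)$, if $|X|\le\kappa^cY$ for all small $\varepsilon$. The exponent $c$ is a numerical constant \emph{independent of $\nu$}. How small $\varepsilon$ must be may depend on the equation and on $\nu$, but never on an orbit or its period. Constants depending on $n$, $\Gamma$ or the equation are therefore absorbed. Only finitely many exponents occur below, and we finally choose $\nu$ so small that $\kappa^c\le r^{-1/100}$ for all of them.

Let $\Pi=\Pi_{\lfloor\kappa\rfloor}$. By (A4), $(1-\Pi)u$, $(1-\Pi)F(u)$ and $(1-\Pi)\Phi_u(\tau)$ are $O(r^3)$. In particular
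\begin{equation}\label{Flip}
\|F(u)-F(v)\|\preceq\|u-v\|+r^2\qquad(u,v\in\A).
\end{equation}
By (A3), $\A$ has an $r^3$-net $\mathcal N$ with at most $r^{-4k}$ points.

\subsection*{Autoencoder architecture}

\textbf{Instantaneous coordinates}: These are random projections, in the spirit of \cite{HK}.

\begin{lemma}\label{lemE}
There is a linear map $E=E\Pi:H\to\R^n$ with $\|E\|\le\kappa$ such that, for $u,v\in\A$ and $b\in H$,
\begin{align}
\|u-v\|&\preceq|E(u-v)|+r^2,\label{E1}\\
\|\Phi_u(\tau)b\|&\preceq|E\Phi_u(\tau)b|+r\|b\|.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ act on $\Pi H$ by a standard Gaussian matrix. Then $\|E\|\le\kappa$ with probability tending to one. Fix a subspace of $\Pi H$ of dimension at most $k$, and a $\kappa^{-2}$-net of its unit sphere with at most $(3\kappa^2)^k$ points. If $\|E\|\le\kappa$ and $|Ep|<1/\kappa$ for a unit vector $p$ of the subspace, then $|Ep'|<2/\kappa$ at a net point. This has probability at most $C\kappa^{2k-n}$.

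Apply this to the lines spanned by $\Pi(u-v)$, and to the spans of the first $k$ left singular vectors of $\Pi\Phi_u(\tau)$, for $u,v\in\mathcal N$. There are at most $2\kappa^{8k/\nu}$ such subspaces, and $n>2k+8k/\nu$. So some $E$ satisfies $\|p\|\le\kappa|Ep|$ on all of them. The vector $\Phi_u(\tau)b$ lies within $O(r\|b\|)$ of its subspace, so both inequalities hold on $\mathcal N$. By (A2) they extend to $\A$.
\end{proof}

\textbf{Memory}: For $u\in\A$, define a probability measure $\mu_u$ by
\[
\int\psi\,d\mu_u=\Gamma\int_0^\infty e^{-\Gamma s}\psi(u(-s))\,ds .
\]
Let $W(u,v)$ be the supremum of $\int\psi\,d(\mu_u-\mu_v)$ over $1$-Lipschitz functions $\psi$ on $\A$. The measure mixes all visits to the same state. Nevertheless it determines the past almost Lipschitz continuously.

\begin{lemma}\label{lemW}
For $u,v\in\A$, $\ \|u(-\tau)-v(-\tau)\|\preceq\eta:=\|u-v\|+W(u,v)+r^2$.
\end{lemma}

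\begin{proof}
We first show that one past is nearly a time shift of the other. Put $\tau_1=\tau+1$ and $\ell=3e^{\Gamma\tau_1}\eta$. Let $\psi$ be the minimum of $\ell$ and the distance to $u([-\tau_1-1,0])$. Then $\int\psi\,d\mu_u\le\ell e^{-\Gamma(\tau_1+1)}$. If $\psi(v(-s))=\ell$ for all $s\in[\tau_1,\tau_1+1]$, we would get
\[
W(u,v)\ge\ell e^{-\Gamma\tau_1}(1-2e^{-\Gamma})>\eta .
\]
Hence $\|v(-s)-u(-s')\|<\ell$ for some $s\in[\tau_1,\tau_1+1]$ and $s'\in[0,\tau_1+1]$. Let $p=|s-s'|$, and exchange $u$ and $v$ if $s'>s$. By (A1),
\begin{equation}\label{shift}
\|v(t)-u(t+p)\|\preceq\eta\quad(-\tau_1\le t\le0),\qquad\|u(t+p)-u(t)\|\preceq\eta\quad(0\le t\le R).
\end{equation}
The second estimate follows from the first at $t=0$.

Next we show that the shift is harmless. Let $I=u([0,R])$, and define the nondecreasing functions
\[
a(s)=\max_{-s\le t\le0}\dist(u(t),I),\qquad b(s)=\max_{-s\le t\le0}\dist(v(t),I).
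\]
The function $\psi_1(w)=\max_{0\le t\le R}\dist(S_tw,I)$ has Lipschitz constant $O(1)$ on $\A$. For $0\le s\le R$ it satisfies $\psi_1(u(-s))=a(s)$ and $\psi_1(v(-s))=b(s)+O(\eta)$. Test $\mu_u-\mu_v$ against $g\circ\psi_1$, where $g$ is $1$-Lipschitz and $g(0)=0$. Times $s>R$ contribute $O(r^2)$. On the line the monotone coupling is an optimal transport, so the supremum over $g$ gives
\[
\Gamma\int_0^Re^{-\Gamma s}|a-b|\,ds\preceq\eta,\qquad\text{hence}\qquad\int_0^{\tau_1}|a-b|\,ds\preceq\eta .
\]
By \eqref{shift}, $b(s)\le a((s-p)_+)+O(\eta)$ for $s\le\tau_1$. Since $a(0)=0$,
\[
\min(p,1)\,a(\tau)\le\int_{(\tau_1-p)_+}^{\tau_1}a\,ds=\int_0^{\tau_1}\big[a(s)-a((s-p)_+)\big]ds\preceq\eta .
\]
So $\min(p,1)\|u(-\tau)-u(t')\|\preceq\eta$ for some $t'\in[0,R]$. For $w,w'\in\A$ we have
\[
\|(S_pw-w)-(S_pw'-w')\|\preceq\min(p,1)\|w-w'\|+r^2 .
\]
This follows from (A1) if $p\ge1$, and from integrating \eqref{Flip} if $p<1$. Take $w=u(-\tau)$ and $w'=u(t')$. With \eqref{shift}, this gives $u(-\tau)=u(p-\tau)+O(\eta)=v(-\tau)+O(\eta)$.
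\end{proof}

We now compress $\mu_u$ into $n$ numbers. Given $\varphi:\R^n\to\R^n$, the encoder is
\begin{equation}
\chi(u)=(Eu,Y(u)),\qquad Y(u)=\int\varphi(Ew)\,d\mu_u(w).
\end{equation}
It is continuous, and its derivative along the flow is
\[
\dot\chi(u)=\big(EF(u),\ \Gamma[\varphi(Eu)-Y(u)]\big).
\]
Thus $Y$ is the output of a stable filter driven by $Eu(t)$.

\begin{lemma}\label{lemphi}
There is a smooth $\varphi$ with $|\varphi|+\|\varphi'\|\preceq1$ and $\|\varphi''\|\preceq r^{-3/2}$ such that, for $u,v\in\A$,
\begin{equation}\label{past}
\|u(-\tau)-v(-\tau)\|\preceq r+r^{-1/2}|\chi(u)-\chi(v)| .
\end{equation}
\end{lemma}

\begin{proof}
We use a dyadic bound for $W$, of the kind used in \cite{FG}. Choose $J$ with $r/2<2^{-J}\le r$. For $0\le j\le J$, let $\omega_{j,i}$ be the multilinear hat functions of the grid $2^{-j}\mathbb Z^n$ whose supports meet $E\A$. Put
\[
m_{j,i}=\int\omega_{j,i}\circ E\ d(\mu_u-\mu_v),\qquad\Sigma(u,v)^2=\sum_{j,i}4^{-j}m_{j,i}^2 .
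\]
Let $\psi$ be $1$-Lipschitz on $\A$ and vanish at some point. By \eqref{E1}, $\psi$ differs by $O(r^2)$ from $\tilde\psi\circ E$, where $\tilde\psi(h)=\inf_{w\in\A}[\psi(w)+\kappa^c|h-Ew|]$. Telescoping the grid interpolants of $\tilde\psi$ gives $\tilde\psi=\sum c_{j,i}\omega_{j,i}+O(r)$ on $E\A$, with $|c_{j,i}|\preceq2^{-j}$.

The curves $Eu([-R,0])$ and $Ev([-R,0])$ have length $O(1)$. They meet the supports of $O(2^j)$ hats at level $j$, hence of $O(1/r)$ hats in all. The other hats of each level have $\sum_i|m_{j,i}|\le2r^2$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{WS}
W(u,v)\preceq r+r^{-1/2}\,\Sigma(u,v).
\end{equation}

Let $\varphi=\sum2^{-j}g_{j,i}\omega_{j,i}$, with independent standard Gaussian vectors $g_{j,i}\in\R^n$. Their number is polynomial in $\kappa$, so with probability tending to one all have norm at most $\kappa$. Then $\varphi$ and its Lipschitz constant are $O(1)$. The vector $Y(u)-Y(v)$ is Gaussian with covariance $\Sigma^2$ times the identity. Its norm is below $\Sigma/\kappa$ with probability at most $C\kappa^{-n}$. By a union bound, we can choose $\varphi$ so that $\Sigma\le\kappa|Y(u)-Y(v)|$ for all $u,v\in S_R\mathcal N$.

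For these pairs, \eqref{past} follows from Lemma \ref{lemW}, \eqref{E1} and \eqref{WS}. Every trajectory in $\A$ is $O(r^3)$-close on $[-R,0]$ to one through $S_R\mathcal N$, and their encodings differ by $O(r^2)$. So \eqref{past} holds on $\A$. Finally, mollify $\varphi$ at scale $r^{3/2}$. This changes $Y$ by $O(r^{3/2})$, which preserves \eqref{past}.
\end{proof}

\textbf{Decoder}: For $u\in\A$, let $\Psi_u=\Phi_{u(-\tau)}(\tau)$ and
\[
Q_u(a)=\gamma\|a\|^2+\int_0^\tau e^{-2(\tau-s)}\|\Phi_{u(-\tau)}(s)a\|^2ds,\qquad\gamma=\frac{e^{-2\tau}}{2C+2},
\]
with $C$ from (A1). Then $\|a\|^2\preceq Q_u(a)\preceq\|a\|^2$. For $\xi\in\R^n$, set
\begin{equation}\label{min}
N_u(\xi)^2=\min_{a\in H}\Big[Q_u(a)+\delta^{-2}|\xi-E\Psi_ua|^2\Big],\qquad V_u\xi=\Psi_ua_{\min}.
\end{equation}
The map $V_u:\R^n\to H$ is linear and depends continuously on $u$. It fits $\xi$ by a perturbation whose recent history has least energy.

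\begin{lemma}\label{lemV}
We have $\|V_u\|\preceq1$ and
\begin{equation}\label{repro}
\|(V_uE-1)\Psi_ub\|\preceq\delta\|b\| .
\end{equation}
If $\|u(-\tau)-v(-\tau)\|\preceq r$, then $\|V_u-V_v\|\preceq r^{0.1}$.
\end{lemma}

\begin{proof}
Comparison with $a=0$ gives $N_u(\xi)\le|\xi|/\delta$. Hence $|\xi-EV_u\xi|\le|\xi|$ and $\|a_{\min}\|\preceq|\xi|/\delta$, and \eqref{E2} bounds $V_u$. For $\xi=E\Psi_ub$, comparison with $a=b$ gives $\|a_{\min}\|\preceq\|b\|$ and $|E\Psi_u(a_{\min}-b)|\preceq\delta\|b\|$. Now \eqref{E2} gives \eqref{repro}.

For the last claim let $|\xi|=1$ and $X=E\Psi_u/\delta$, and regard $Q=Q_u$ as an operator. The minimizer solves $Qa=X^*p$, where $p=\xi/\delta-Xa$. Mark the quantities for $v$ by tildes. By (A2), $\tilde Q-Q=O(r)$ and $\tilde X-X=O(r/\delta)$, while $\tilde a,\tilde p=O(1/\delta)$. Subtract the two equations and pair with $d=\tilde a-a$:
\[
Q(d)+|Xd|^2=\big\langle(\tilde X-X)^*\tilde p-(\tilde Q-Q)\tilde a,\ d\big\rangle-\big\langle(\tilde X-X)\tilde a,\ Xd\big\rangle .
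\]
So $\|d\|+|Xd|\preceq r/\delta^2$, and \eqref{E2} gives $\|\Psi_ud\|\preceq r/\delta=r^{0.1}$. The remaining term $(\Psi_v-\Psi_u)\tilde a$ has the same bound.
\end{proof}

Let $\{\chi(u_i)\}$ be a maximal $r^{3/2}$-separated subset of $\chi(\A)$. The balls of radius $3r^{3/2}$ around these points overlap boundedly, with a bound depending only on $n$. Take smooth $\psi_i\ge0$ supported in these balls, with $\sum\psi_i=1$ within distance $r^{3/2}$ of $\chi(\A)$ and $\sum|\nabla\psi_i|\preceq r^{-3/2}$. The decoder is
\begin{equation}
D(h,y)=\sum_i\psi_i(h,y)D_i(h),\qquad D_i(h)=u_i+V_{u_i}(h-Eu_i).
\end{equation}

\subsection*{Latent Dynamics}

Near $\chi(\A)$, the latent field $f$ is given by
\begin{equation}\label{latent}
\dot h=EF(D(h,y))-\big[h-ED(h,y)\big],\qquad\dot y=\Gamma\,[\varphi(h)-y].
\end{equation}
The first term is the chain-rule field of \cite{BS}, and the second damps any inconsistency between $h$ and its reconstruction. We cut $f$ off smoothly between distances $r^{1.6}$ and $r^{1.5}$ from $\chi(\A)$. Let $\Omega$ be the $r^{1.8}$-neighborhood of $\chi(\A)$. For $x=(\xi,\zeta)$, define
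\[
B_u=EF'(u)V_u-(1-EV_u),\qquad\mathcal B_ux=\big(B_u\xi,\ \Gamma[\varphi'(Eu)\xi-\zeta]\big).
\]
Both operators are $O(1)$.

\begin{lemma}\label{lemf}
If $u\in\A$ and $|z-\chi(u)|\le r^{1.7}$, then
\[
\|D(z)-u\|+|f(z)-\dot\chi(u)|\preceq r^{1.9}+|z-\chi(u)|,\qquad\|f'(z)-\mathcal B_u\|\preceq r^{0.1}.
\]
\end{lemma}

\begin{proof}
If $z$ lies in the support of $\psi_i$, then \eqref{past} gives $b:=u(-\tau)-u_i(-\tau)=O(r)$. By (A2), $u-u_i=\Psi_{u_i}b+O(r^2)$. By \eqref{repro},
\[
\|D_i(h)-u\|\preceq\delta r+|z-\chi(u)| .
\]
This gives the first estimate. Since $\sum\nabla\psi_i=0$,
\[
D'(z)x=\sum\psi_iV_{u_i}\xi+\sum(\nabla\psi_i\cdot x)(D_i(h)-u)=V_u\xi+O(r^{0.1}+r^{1.7-1.5})|x| ,
\]
where we used Lemma \ref{lemV}. Also $\varphi'(h)-\varphi'(Eu)=O(r^{0.2})$. Differentiating \eqref{latent} and using (A4) completes the proof.
\end{proof}

This proves (i). From here on we use only Lemma \ref{lemf} and the relation $\dot y=\Gamma[\varphi(h)-y]+O(r^2)$. Both survive a $C^1$ perturbation of size $r^2$, so (v) will follow with the other statements.

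Along a trajectory $u(t)$ in $\A$, write $V_t,B_t,\mathcal B_t,N_t$. By \eqref{repro}, every solution $w$ of the linearized PDE on $[t-\tau,t]$ satisfies, at time $t$,
\begin{equation}\label{down}
\|V_tEw-w\|+|E\dot w-B_tEw|\preceq\delta\|w(t-\tau)\| .
\end{equation}
The next lemma is the converse, and it excludes spurious modes like the one in our introductory example.

\begin{lemma}\label{lemup}
Let $\dot\xi=B_t\xi+g$ on $\R$, where $g$ is piecewise continuous and $\xi,g$ grow at most linearly. For $0\le s\le4$,
\[
\|V_{t+s}\xi(t+s)-\Phi_{u(t)}(s)V_t\xi(t)\|+|\xi(t)-EV_t\xi(t)|\preceq\Theta:=\sup_{t'\le t+4}e^{(t'-t)/2}\big(|g(t')|+\delta|\xi(t')|\big).
\]
\end{lemma}

\begin{proof}
Write $N(t)=N_t(\xi(t))$. At a given time $t$, let $w$ solve the linearized PDE with $w(t-\tau)=a_{\min}$, so that $w(t)=V_t\xi(t)$. Use this same solution as a competitor in \eqref{min} at slightly later times.

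As the window moves, the integral in $Q$ gains $\|w(t)\|^2$, loses $e^{-2\tau}\|a_{\min}\|^2$, and decays at rate $2$. The term with $\gamma$ grows at rate at most $2C\gamma\|a_{\min}\|^2$. By the choice of $\gamma$, the upper right derivative of $Q$ is at most $\|w(t)\|^2-2Q$. By the definition of $B_t$, the derivative of $\xi-Ew$ at time $t$ is $-(\xi-Ew)+g$. Therefore
\[
\frac{d^+}{dt}N^2\le\|V_t\xi\|^2-2N^2+\frac{2N|g|}{\delta}\le\|V_t\xi\|^2-\frac32N^2+\frac{2|g|^2}{\delta^2}.
\]
The function $N$ is continuous and grows at most linearly. Integrating from $-\infty$ gives $\delta N\preceq\Theta$ on $[t,t+4]$. As $|\xi-EV_t\xi|\le\delta N$, this bounds the second term of the lemma.

Choose $\Delta=\kappa^{-c}$ with $\Delta\sup\|B_u\|\le1$. The solution $w$ is $O(N(t))$ on $[t-\tau,t+\Delta]$. By \eqref{down} and Gr\"onwall's inequality, $\xi-Ew=O(\Theta)$ on $[t,t+\Delta]$. Using \eqref{down} again, $V\xi-w=O(\Theta)$ there. This is the claim for $s\le\Delta$. Summing over $O(1)$ such steps with (A1) gives it for $s\le4$.
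\end{proof}

\subsection*{Computing invariant solutions}

In this section $M\preceq1$. We use two values: $M=\kappa$ for (ii), and a larger fixed power of $\kappa$ arising in the proof of (iii). The set $\mathcal P$ consists of the UPOs that are $M$-hyperbolic for the larger value. The first lemma is a standard shadowing argument \cite{CLP,CKP}.

\begin{lemma}\label{lemshadow}
For an $M$-hyperbolic cycle with defect $d\le r^{3/2}$, the equations
\[
S_{t_j+s_j}(u_j+w_j)=u_{j+1}+w_{j+1},\qquad w_j\perp F_j,
\]
have exactly one solution with $\sup(\|w_j\|+|s_j|)\le r$. It is periodic and of size $O(d)$. If all $t_j\in[2,3]$, the resulting UPO is $2M$-hyperbolic.
\end{lemma}

\begin{proof}
Taking $w=0$ in \eqref{hyp} gives $\|F_j\|\ge1/M$. The linear part of the equations is the operator in \eqref{hyp}. On periodic sequences it is a compact perturbation of the isomorphism $(w,s)\mapsto(w_{j+1}-s_jF_{j+1})$. Being injective, it is invertible, with inverse bounded by $M$. By (A5) the remainder has Lipschitz constant $Cr$ on the $r$-ball. Contraction gives a periodic solution, and \eqref{hyp} gives uniqueness among all bounded solutions in the ball. The $\Phi_j$, the $F_j$ and the hyperplanes $F_j^\perp$ of the new cycle differ from the old ones by $O(r)$, so \eqref{hyp} persists with constant $2M$.
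\end{proof}

The new orbit lies in $\A$, as every periodic orbit does. In the slice, the margin between $a_0$ and $2a_0$ ensures this.

\textbf{From physical to latent orbits}: Let $u(t)$ be an $M$-hyperbolic UPO of minimal period $T$, with cycle points $u_j=u(\theta_j)$. Put $Z(t)=\chi(u(t))$ and $e(t)=EF(u(t))$. The function $F(u(t))$ solves the linearized PDE, so (A1) gives $\|F(u(t))\|\ge1/(CM)$ for all $t$. By \eqref{E2} and \eqref{down},
\begin{equation}\label{speed}
1\preceq|e|,\qquad|e|+|\dot e|\preceq1,\qquad\|V_te-F(u)\|+|\dot e-B_te|\preceq\delta .
\end{equation}

\begin{lemma}\label{lemgreen}
Let $\mathcal L(x,\sigma)=\dot x-\mathcal B_tx-\sigma\dot Z$. For bounded $x=(\xi,\zeta)$ and $\sigma$ as in \eqref{cond}, with $\xi(t)\perp e(t)$,
\[
\sup(|x|+|\sigma|)\preceq G:=\sup|\mathcal L(x,\sigma)| .
\]
For every continuous $T$-periodic $g$, the equation $\mathcal L(x,\sigma)=g$ has a $T$-periodic solution with $\xi\perp e$.
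\end{lemma}

\begin{proof}
Let $X=\sup|\xi|$. Differentiating $\xi\cdot e=0$ expresses $\sigma$ in terms of $\xi$ and the residual, and gives $|\sigma|\preceq X+G$. Fix $t_0$, and put $\tilde\xi(t)=\xi(t)-e(t)\int_{t_0}^t\sigma$. By \eqref{speed},
\[
|\dot{\tilde\xi}-B_t\tilde\xi|\preceq G+\delta|t-t_0|(X+G).
\]
Apply Lemma \ref{lemup} to $\tilde\xi$ at time $t_0$. For $w=V\xi$ and $0\le s\le4$, it gives
\[
\dist\big(w(t_0+s)-\Phi_{u(t_0)}(s)w(t_0),\ \R F(u(t_0+s))\big)+|\xi(t_0)-Ew(t_0)|\preceq G+\delta X .
\]
Since $\Phi_jF_j=F_{j+1}$, we can apply \eqref{hyp} to the components of $w(\theta_j)$ orthogonal to $F_j$. This shows that $\dist(w,\R F(u))\preceq G+\delta X$ at the times $\theta_j$. The last display extends the bound to all times. Consequently
\[
|\xi|=\dist(\xi,\R e)\preceq G+\delta X,
\]
and so $X\preceq G$. The equation for $\zeta$ has damping $\Gamma$ and forcing $O(G)$, which bounds $\zeta$.

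After $\sigma$ is eliminated, $\mathcal L=g$ is a periodic linear ordinary differential equation on the hyperplanes $\xi\perp e(t)$. Its homogeneous version has no nonzero periodic solution. The Fredholm alternative gives solvability.
\end{proof}

We seek a latent solution in the form $z(\alpha(t))=Z(t)+x(t)$, with $\dot\alpha=1+\sigma$ and $\xi\perp e$. The loop equation becomes
\begin{equation}\label{loop}
\mathcal L(x,\sigma)=(1+\sigma)\big[f(Z+x)-\dot Z\big]-\mathcal B_tx .
\end{equation}
By Lemma \ref{lemf}, the right side is $O(r^{1.9})$ at the origin. It has Lipschitz constant $O(r^{0.1})$ on the ball $|x|+|\sigma|\le r^{1.7}$. By Lemma \ref{lemgreen}, iterating $\mathcal L^{-1}$ on the right side is a contraction, with a rate independent of $T$. It converges to a $T$-periodic solution of size $O(r^{1.9})$, which is the only bounded solution in the ball. This defines $z_u\subset\Omega$. It gives (iv) with the period $T'=\int_0^T(1+\sigma)\,dt$, which is shown below to be minimal.

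Along $z_u$ we have $\dot h=e+O(r^{1.9})$, so $1\preceq|\dot h|$. Given $(x,\sigma)$ as in \eqref{cond}, subtract from $x$ the multiple of $f(z_u)$ that makes $\xi\perp e$. Since $f(z_u)$ solves the variational equation, this only changes $\sigma$ and leaves the residual fixed. In the time variable $t$, the operator in \eqref{cond} differs from $\mathcal L$ by $O(r^{0.1})$. Lemma \ref{lemgreen} thus gives \eqref{cond} with a constant $O(1)$. Let $K$ be the power of $\kappa$ obtained in this way for $M=\kappa$. This proves (ii).

\textbf{Injectivity}: Suppose $z_u=z_v$ as orbits. By Lemma \ref{lemf}, $v(\beta(t))=u(t)+O(r^{1.9})$ for a time change with $\dot\beta=1+O(r^{1.9})$. By \eqref{Flip} and $\|F_j\|\ge1/M$, moving along $v$ for a time $O(r^{1.9})$ brings $v(\beta(\theta_j))$ into $u_j+F_j^\perp$. The uniqueness in Lemma \ref{lemshadow} forces these points to equal $u_j$. So $u$ and $v$ are the same orbit.

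Suppose next that $z_u$ has period $T'/q$ for an integer $q\ge2$. Apply the same argument with $v=u$ and $\beta(t)=\alpha^{-1}(\alpha(t)+T'/q)$. It shows that $(1+o(1))T/q$ is within $O(r^{1.9})$ of a multiple of $T$. Hence $T'/q=O(r^{1.9})$. This is impossible, because $\dot h$ stays close to a fixed nonzero vector over such a time, by \eqref{speed}. So $T'$ is minimal.

\textbf{From latent to physical orbits}: Let $z=(h,y)$ be a UPO in $\Omega$. For each $t$, choose $v^t\in\A$ with $|z(t)-\chi(v^t)|\le r^{1.8}$. Over a short time $s\le\kappa^{-c}$, Lemma \ref{lemf} and Gr\"onwall's inequality give $z(t+s)=\chi(S_sv^t)+O(r^{1.8})$. Applying $D$ gives $v^{t+s}=S_sv^t+O(r^{1.8})$. We sum these steps in $H$, using (A1). The result controls $h$, and the damped equation for $y$ then controls $y$. Hence
\begin{equation}\label{chain}
\|v^{t+s}-S_sv^t\|+|z(t+s)-\chi(S_sv^t)|\preceq r^{1.8}\qquad(0\le s\le2\tau).
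\end{equation}
Divide a multiple of the period at times $\theta_j$ with gaps $t_j\in[2,3]$, and choose $u_j=v^{\theta_j}$ periodically. We call this the \emph{sampled cycle}. Its defect is $O(r^{1.8})$.

\begin{lemma}\label{lemback}
If the sampled cycle is $M$-hyperbolic, then $z=z_u$ for a $2M$-hyperbolic UPO $u$.
\end{lemma}

\begin{proof}
Lemma \ref{lemshadow} provides $u$. It also gives a piecewise linear time change $\beta$ with $\dot\beta=1+O(r^{1.8})$ and $h(\beta(t))=Eu(t)+O(r^{1.8})$. The difference $y(\beta(t))-Y(u(t))$ is bounded, and it solves an equation with damping $\Gamma$ and forcing $O(r^{1.8})$. So $z(\beta(t))=Z(t)+O(r^{1.8})$.

For $|\alpha-\beta(t)|\le r^{1.75}$, Lemma \ref{lemf} gives $\dot h(\alpha)=e(t)+O(r^{1.75})$. In this interval the equation $[h(\alpha)-Eu(t)]\cdot e(t)=0$ therefore has a unique root, $\alpha(t)=\beta(t)+O(r^{1.8})$. Implicit differentiation gives $\dot\alpha=1+O(r^{1.8})$. Thus $x=z\circ\alpha-Z$ and $\sigma=\dot\alpha-1$ solve \eqref{loop} inside its ball of uniqueness.
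\end{proof}

Statement (iii) now follows from the next lemma, which completes the proof of the theorem.

\begin{lemma}
If $z$ is $K$-conditioned, its sampled cycle is $M$-hyperbolic with $M\preceq1$.
\end{lemma}

\begin{proof}
Take sequences as in \eqref{hyp}. Let $X=\sup(\|w_j\|+|s_j|)$, and let $G$ be the supremum on the right of \eqref{hyp}. For $t\in[\theta_j,\theta_{j+1})$, put $w(t)=\Phi_{u_j}(t-\theta_j)w_j$.

Given $t$, choose $\theta_i\in[t-\tau-4,t-\tau]$, and let $\bar u$ be the true trajectory with $\bar u(\theta_i)=u_i$. By \eqref{chain}, it follows the cycle up to time $t$, and Lemma \ref{lemf} applies to $z(t)$ and $\bar u(t)$. The jumps of $w$ are multiples of $F$, up to $O(G)$. By (A2) and \eqref{Flip},
\[
w(t)=\Psi_{\bar u(t)}b+O(G+rX)\qquad\text{for some }\|b\|\preceq X .
\]
With $V$ and $B$ evaluated at $\bar u(t)$, \eqref{repro} gives
\begin{equation}\label{last}
\|VEw-w\|+|E\dot w-BEw|\preceq G+\delta X .
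\end{equation}

We have $\dot h(\theta_j)=EF_j+O(r)$. So the vectors $g_j=E(w_{j+1}-\Phi_jw_j)-s_j\dot h(\theta_{j+1})$ are $O(G+rX)$. On $[\theta_j,\theta_{j+1})$, define
\[
\xi=Ew+\frac{t-\theta_j}{t_j}\,(s_j\dot h+g_j),\qquad\sigma=\frac{s_j}{t_j}.
\]
Then $\xi$ is continuous. Let $\zeta$ be the bounded solution of $\dot\zeta=\Gamma[\varphi'(h)\xi-\zeta]+\sigma\dot y$, and put $x=(\xi,\zeta)=O(X)$. Lemma \ref{lemf} gives $\ddot h=B\dot h+O(r^{0.1})$. With \eqref{last}, the residual in \eqref{cond} is therefore $O(G+r^{0.1}X)$.

By \eqref{cond}, $Ew_j$ is within $O(G+r^{0.1}X)$ of a multiple of $\dot h(\theta_j)$. The coefficient is $O(X)$, because $|\dot h|\ge1/K$. Apply $V$, and use \eqref{last} together with $VEF_j=F_j+O(\delta)$. This gives
\[
\|w_j\|=\dist(w_j,\R F_j)\preceq G+r^{0.1}X .
\]
Since $1\preceq\|F_j\|$, the same bound holds for $s_j$. Hence $X\preceq G$.
\end{proof}

\begin{proof}[Proof of the corollary]
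Over $\mathcal H$, the linearized flow modulo $F$ has an exponential dichotomy, and $\|F\|$ is bounded below. So there are $J$ and $M_0$ such that, on every orbit segment in $\mathcal H$ with gaps in $[1,4]$,
\[
\|w_0\|+|s_0|\le\tfrac14\max_{|j|\le J}(\|w_j\|+|s_j|)+M_0\max_{|j|<J}\|w_{j+1}-\Phi_jw_j-s_jF_{j+1}\| .
\]
By compactness and (A5), the same inequality with $\frac12$ in place of $\frac14$ holds for all cycles close enough to $\mathcal H$ with small enough defect. Taking suprema shows that these cycles are $2M_0$-hyperbolic.

Choose $U$ so small that a fixed enlargement of it has this property and isolates $\mathcal H$. For small $\varepsilon$, (ii) and (iv) map the UPOs of $\mathcal H$ injectively into $\Omega\cap D^{-1}(U)$. Conversely, Lemma \ref{lemback} shows that any latent UPO in this set equals $z_u$ for some $u$. That orbit lies in the enlargement of $U$, and hence in $\mathcal H$.
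\end{proof}

\end{document}
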